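\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A Short Proof of Polynomial Convergence\\ for the Hegselmann-Krause System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the {\em Hegselmann-Krause system}, in which each of $n$ points in $\R^d$ is repeatedly replaced by the mean of the points at distance at most one from it. Bhattacharyya, Braverman, Chazelle and Nguyen proved that the motion stops after $O(n^{10}d^2)$ steps, and Martinsson lowered this to $O(n^4)$ by a spectral argument. We give a short, self-contained proof that $n^4$ steps suffice in every dimension. It keeps the standard potential function and replaces the spectral theory by the triangle inequality. The same proof improves the bound on the number of $\epsilon$-non-trivial steps on a social network from $O(n^5/\epsilon^2)$ to $n^4/\epsilon^2$.
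\end{abstract}

\section{Introduction}

In many models of opinion formation, the opinions decide who listens to whom, and the listening in turn changes the opinions. The {\em Hegselmann-Krause system} (HK system for short) is a basic example \cite{HK02,Krause00}. Each of $n$ agents holds an opinion in $\R^d$, and its neighbors are the agents whose opinions are at distance at most one from its own. In every round, all agents adopt the mean opinion of their neighbors. The rule is linear only for as long as the neighbors stay the same, and this makes it hard to tell how long the motion lasts.

Chazelle \cite{Chazelle11} showed that it lasts at most $n^{O(n)}$ steps. The main theorem of Bhattacharyya, Braverman, Chazelle and Nguyen \cite{BBCN13} is the polynomial bound $O(n^{10}d^2)$. Etesami and Ba\c{s}ar \cite{EB15} reduced it to $O(n^8)$, and Martinsson \cite{Martinsson16} to $O(n^4)$, which is still the best bound known for $d\ge2$. On the line the worst case is $\Theta(n^3)$, by the upper bound of \cite{BBCN13,MT13} and a recent construction of Ye and Goel \cite{YG26}. We make two contributions. First, we give a simpler proof of the main theorem of \cite{BBCN13}, with the explicit bound $n^4$ for all $d$. Second, we apply that proof to HK systems on social networks, where it saves a factor of $n$ over \cite{BS15}.

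The simplest earlier proof that we know is Martinsson's. It diagonalizes the averaging matrix to bound the drop of a potential in terms of a spectral gap, quotes a bound on that gap from the theory of Markov chains, and cancels the resulting factor of the graph diameter by measuring edges along a shortest path. We need none of these three steps. Our starting point is an inequality of Roozbehani, Megretski and Frazzoli \cite{RMF08}, proved by expanding a square: if agent $i$ moves by $\vec v_i$, the potential drops by at least the sum of $\|\vec v_i+\vec v_j\|^2$ over all pairs of neighbors. The proofs in \cite{BBCN13,EB15} retain only the terms with $i=j$. We retain all of them, and observe that the sum of the lengths $\|\vec v_i+\vec v_j\|$ is at least the diameter of any neighborhood (Lemma~\ref{lem:spread}). Cauchy-Schwarz does the rest.

This observation is the one new ingredient. The plan of counting separately the steps that merge agents and the steps that lower the potential comes from \cite{BBCN13}, and our two cases are essentially those of \cite{Martinsson16}. The closest relative of Lemma~\ref{lem:spread} appears in the work of Berenbrink et al.\ \cite{BHKLRS22} on asynchronous updates. By projecting onto a line and cutting it, they bound the longest edge by the degree-weighted sum of the lengths $\|\vec v_i\|$, and they too continue with Cauchy-Schwarz. Combined with the terms $i=j$ above, their inequality would give $O(n^5)$ in our setting.

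\section{Preliminaries}

Let $\vec x_i(t)\in\R^d$ be the position of agent $i\in[n]$ at time $t=0,1,2,\dots$, and let $\|\cdot\|$ be the Euclidean norm. The {\em neighbors} of $i$ at time $t$ are the members of $\N_i(t)=\{j:\|\vec x_i(t)-\vec x_j(t)\|\le1\}$, a set that includes $i$. Starting from arbitrary positions, the {\em HK system} evolves by
\[
\vec x_i(t+1)=\frac1{|\N_i(t)|}\sum_{j\in\N_i(t)}\vec x_j(t).
\]
It has {\em converged} at time $t$ if no agent moves between $t$ and $t+1$, in which case no agent ever moves again.

When a single step $t$ is under discussion, we abbreviate
\[
\vec x_i=\vec x_i(t),\qquad \vec y_i=\vec x_i(t+1),\qquad \vec v_i=\vec y_i-\vec x_i,\qquad \N_i=\N_i(t).
\]
The symbol $\sum_{i\sim j}$ stands for $\sum_{i\in[n]}\sum_{j\in\N_i}$. Such a sum has at most $n^2$ terms. Since the neighbor relation is symmetric, its value is unchanged when $i$ and $j$ are exchanged in the summand.

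\section{Convergence in Arbitrary Dimension}

We need two lemmas. The first says that a wide neighborhood forces the vectors $\vec v_i+\vec v_j$ to be long in total. The idea is that averaging pulls the agents toward any chosen origin, and yet averaging a second time over the same neighborhoods restores the old positions, up to the errors $\vec v_i+\vec v_j$.

\begin{lemma}\label{lem:spread}
If agents $a$ and $b$ have a common neighbor at time $t$, then
\[
\|\vec x_a-\vec x_b\|\le\sum_{i\sim j}\|\vec v_i+\vec v_j\|.
\]
\end{lemma}

\begin{proof}
Let $a,b\in\N_k$, where we may assume $a\ne b$. Both sides are invariant under translation, so we place the origin at $\vec y_k$. As $j$ ranges over $\N_i$, the points $\vec x_j$ have mean $\vec y_i$, and hence the points $\vec y_j-(\vec v_i+\vec v_j)=\vec x_j-\vec v_i$ have mean $\vec x_i$. By the triangle inequality, the numbers
\[
p_i=\sum_{j\in\N_i}\bigl(\|\vec x_j\|-\|\vec y_i\|\bigr)
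\qquad\text{and}\qquad
q_i=\sum_{j\in\N_i}\bigl(\|\vec y_j\|+\|\vec v_i+\vec v_j\|-\|\vec x_i\|\bigr)
\]
are therefore non-negative for every $i$. Since $\vec y_k=\vec 0$,
\[
\|\vec x_a-\vec x_b\|\le\|\vec x_a\|+\|\vec x_b\|\le p_k\le\sum_{i}(p_i+q_i)=\sum_{i\sim j}\|\vec v_i+\vec v_j\|.
\]
The last equality holds because $\sum_{i\sim j}(\|\vec x_j\|-\|\vec x_i\|)$ and $\sum_{i\sim j}(\|\vec y_j\|-\|\vec y_i\|)$ vanish by symmetry.
\end{proof}

The second lemma charges the same vectors to the potential
\[
V(t)=\sum_{i,j\in[n]}\min\bigl\{1,\|\vec x_i(t)-\vec x_j(t)\|^2\bigr\}.
\]
It is a special case of \cite[Theorem 2]{RMF08} and appears as \cite[Theorem 4.3]{BBCN13}. We prove it directly.

\begin{lemma}[\cite{RMF08}]\label{lem:potential}
For every $t$, we have $V(t)-V(t+1)\ge\sum_{i\sim j}\|\vec v_i+\vec v_j\|^2$.
\end{lemma}

\begin{proof}
A pair of neighbors at time $t$ contributes $\|\vec x_i-\vec x_j\|^2$ to $V(t)$ and at most $\|\vec y_i-\vec y_j\|^2$ to $V(t+1)$. Any other pair contributes $1$ to $V(t)$ and at most $1$ to $V(t+1)$. So $V(t)-V(t+1)$ is at least the sum over $i\sim j$ of
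\begin{align*}
\|\vec x_i-\vec x_j\|^2-\|\vec y_i-\vec y_j\|^2
&=2(\vec v_i-\vec v_j)\cdot(\vec x_j-\vec x_i)-\|\vec v_i-\vec v_j\|^2\\
&=\|\vec v_i+\vec v_j\|^2+2\vec v_i\cdot(\vec x_j-\vec y_i)+2\vec v_j\cdot(\vec x_i-\vec y_j),
\end{align*}
where we used $\|\vec v_i-\vec v_j\|^2=2\|\vec v_i\|^2+2\|\vec v_j\|^2-\|\vec v_i+\vec v_j\|^2$. The middle term sums to zero, because $\sum_{j\in\N_i}(\vec x_j-\vec y_i)=\vec 0$ for each $i$. By symmetry, so does the last term.
\end{proof}

\begin{theorem}\label{thm:main}
In every dimension, the HK system with $n$ agents converges within $n^4$ steps.
\end{theorem}

\begin{proof}
We count the times $t$ at which some agent moves. They are of two kinds.

\paragraph{Case 1.} Two agents $a,b$ have a common neighbor but are not neighbors of each other. By Lemma~\ref{lem:spread}, Cauchy-Schwarz and Lemma~\ref{lem:potential},
\begin{equation}\label{eq:drop}
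1<\|\vec x_a-\vec x_b\|^2\le n^2\sum_{i\sim j}\|\vec v_i+\vec v_j\|^2\le n^2\bigl(V(t)-V(t+1)\bigr).
\end{equation}
The potential never increases and lies between $0$ and $n(n-1)$, so this case occurs at most $n^3(n-1)$ times.

\paragraph{Case 2.} There is no such pair. Then the neighbor relation is an equivalence relation, and each class collapses to its mean. As some agent moves, some class occupies at least two points, so the number of occupied points decreases. This number never increases, because agents at the same point move together. Hence this case occurs at most $n-1$ times.

\medskip
The total is at most $(n^3+1)(n-1)<n^4$.
\end{proof}

\subsection{Social networks}

In the {\em social HK system} \cite{BS15}, only certain pairs of agents may interact. They form a fixed symmetric set $G\subseteq[n]^2$ that contains every pair $(i,i)$, and the update rule uses the neighborhoods
\[
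\N_i(t)=\{j:(i,j)\in G\text{ and }\|\vec x_i(t)-\vec x_j(t)\|\le1\}.
\]
Such a system may move forever. One therefore counts the {\em $\epsilon$-non-trivial} steps, those at which some two neighbors are at distance at least $\epsilon>0$. Bhattacharyya and Shiragur \cite{BS15} adapted Martinsson's method to show that there are $O(n^5/\epsilon^2)$ of them. The graph diameter, which does not cancel in this setting, costs them a factor of $n$. It never enters our proof.

\begin{theorem}
In every dimension, a social HK system has at most $|G|^2/\epsilon^2\le n^4/\epsilon^2$ steps that are $\epsilon$-non-trivial.
\end{theorem}

\begin{proof}
Restrict the sum defining $V$ to $(i,j)\in G$, so that $0\le V\le|G|$. The neighbor relation is still symmetric, and two non-neighbors that form a pair in $G$ are still at distance more than $1$. Thus both lemmas hold with the same proofs. Suppose that $a$ and $b$ are neighbors at distance at least $\epsilon$ at time $t$. They have the common neighbor $a$, and $\sum_{i\sim j}$ has at most $|G|$ terms. As in \eqref{eq:drop}, we get $\epsilon^2\le|G|\,(V(t)-V(t+1))$. Since $V$ never increases, this can happen at most $|G|^2/\epsilon^2$ times.
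\end{proof}

\section{Discussion}

We have derived the best known bound on the convergence time in arbitrary dimension from two elementary lemmas. The first holds in any normed space and the second in any real inner product space. Both rely on the symmetry of the neighbor relation. When the agents have different radii this symmetry is lost, and the system can fail to converge \cite{ET26}.

Theorem~\ref{thm:main} matches the order of Martinsson's bound and does not improve it. For $d\ge2$, the worst case lies between $\Omega(n^3)$ and $n^4$, and Ye and Goel \cite{YG26} conjecture that the lower bound is tight. As Martinsson \cite{Martinsson16} notes, the potential of the dumbbell configuration of Wedin and Hegarty \cite{WH15} drops by only $\Theta(n^{-2})$ per step for $\Theta(n^2)$ steps. So \eqref{eq:drop} is tight up to a constant factor, and a better exponent would require a different potential or a proof that such slow steps can use up only a small part of this one.

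\end{document}
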